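\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cH}{\check H}

\title{Recognizing Self-affine Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a self-affine lattice tile in $\R^3$ is homeomorphic to a ball, provided that every intersection of lattice translates of the tile has finitely many components. This class contains all tiles that admit a monotone model in the sense of Conner and Thuswaldner. The input consists of the matrix and the digit set alone. Earlier general methods give sufficient conditions for a tile to be a ball. Ours is also able to prove that a tile is not a ball although its boundary is a sphere.

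The algorithm rests on a characterization theorem: wildness, which is a property of infinitely many scales, can be read off from a single subdivision whose level is given by an explicit formula. It follows that every ball in this class is tamely embedded. For arbitrary self-affine lattice tiles in $\R^3$ we give a procedure that halts precisely on the balls.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A self-affine tile is specified by an integer matrix and finitely many integer vectors, and one would like to read off its topology from these data. In the plane the tiles that are disks have a simple combinatorial characterization \cite{BW}. In $\R^3$ a new difficulty appears. A tile may be bounded by a 2-sphere and still fail to be a ball, because this sphere may be knotted at all scales like the horned sphere of Alexander. Homology does not see this defect. Neither does the topological type of a polyhedral approximation, since a polyhedral sphere always bounds a ball. The present paper shows how to detect it by a finite computation.

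\subsection{The recognition problem}

\begin{definition}[Self-affine $\Z^3$-tile]
Let $A$ be an integer $3\times3$ matrix whose eigenvalues have modulus greater than $1$, and let $\D\subset\Z^3$ be a complete set of residues modulo $A\Z^3$. Let $T$ be the nonempty compact set with $AT=T+\D$. If the sets $T+z$, $z\in\Z^3$, have disjoint interiors, then $T$ is a \emph{self-affine $\Z^3$-tile}. An algorithm receives $T$ in the form of the pair $(A,\D)$.
\end{definition}

The problem of recognizing manifolds among these tiles goes back to Gelbrich \cite{Ge}; see also \cite{Ba} and the introduction of \cite{DLN2}. The main general work on it is that of Conner and Thuswaldner \cite{CT}. They show that $\partial T$ is a sphere if $T$ has connected interior and admits a \emph{monotone model} bounded by a sphere. They then give a test, based on a tameness criterion of Cannon, whose success implies that $T$ is a ball. The model has to be guessed, the neighborhoods used in the test may have to be adjusted by hand, and a failure of the test allows no conclusion. They also construct a tile bounded by a horned sphere, whose wildness is shown by a separate argument. Later work treats particular families: tiles with diagonal or triangular matrices and special digits \cite{KLT,DLN1,DLN2}, and tiles with collinear digits and $14$ neighbors \cite{TZ1,TZ2}.

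It is not clear a priori that a decision procedure should exist. Some topological properties of graph directed self-affine sets are undecidable \cite{JK}. For open manifolds generated by finite automata a classification algorithm was obtained by Maillot \cite{Ma} in dimension two. We know of no earlier algorithm that decides the wildness of self-affine spheres.

\subsection{Characterization and recognition of self-affine balls}

For finite sets $S,Y\subset\Z^3$ with $S\ne\emptyset$ write
\[
\cell S=\bigcap_{s\in S}(T+s),\qquad [Y]=\bigcup_{y\in Y}(T+y).
\]

\begin{definition}[Finitely faced tile]
A self-affine $\Z^3$-tile is \emph{finitely faced} if each of the sets $\cell S$ has finitely many components.
\end{definition}

If $T$ admits a monotone model, then every nonempty $\cell S$ is a continuous image of a connected set \cite[\S4.1]{CT}. Thus all tiles covered by the manifold theorems of \cite{CT} are finitely faced. Our main result is the following.

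\medskip\noindent\textbf{Theorem \ref{thm:main}.} \emph{There is an algorithm that decides, for a given finitely faced self-affine $\Z^3$-tile $T$, which of the following holds.}
\begin{itemize}
\item[(a)] \emph{$\partial T$ is not a 2-sphere.}
\item[(b)] \emph{$\partial T$ is a 2-sphere, but $T$ is not a ball.}
\item[(c)] \emph{$T$ is a tamely embedded ball.}
\end{itemize}
\medskip

The heart of the matter is to separate (b) from (c). Each of the small copies of $T$ that make up $T$ meets $\partial T$ in a copy of one of finitely many sets $C_Y\subset\partial T$, $Y\in\Y$ (see Section~\ref{sec:types}). Put
\begin{equation}\label{eq:N}
N=\sum_{Y\in\Y}\max\{|\pi_0(C_Y)|-1,\,0\},
\end{equation}
and let $W_n$ be the union of the boundaries of the pieces in the $n$-th subdivision of $T$.

\medskip\noindent\textbf{Theorem \ref{thm:char}} (short form)\textbf{.} \emph{A finitely faced tile $T$ with $\partial T\cong\Sp^2$ is a ball if and only if, for each $Y\in\Y$, every loop in $\partial T\setminus C_Y$ is null-homotopic in $W_N\setminus C_Y$.}
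\medskip

The proof follows the loops that become null-homotopic as finer and finer walls are admitted. By the loop theorem this collection can grow at most $N$ times. The essential point is that once it pauses, it never grows again. The reason is that the connectedness of $\partial T$ prevents the surroundings of a piece from killing any loop that survives in the piece itself. This is a general form of the amalgamation argument in the classical proof that the horned sphere is wild. The systems of disks we use are those of the characteristic compression body \cite{Bo}.

Without the finiteness assumption we obtain one half of a decision procedure.

\medskip\noindent\textbf{Theorem \ref{thm:semi}.} \emph{There is an algorithm that takes an arbitrary self-affine $\Z^3$-tile $T$ as input and halts if and only if $T$ is a ball.}
\medskip

We do not prove decidability for tiles that are not finitely faced, nor for manifolds of higher genus. See Conjecture~\ref{conj}.

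\subsection{An illustrative example}

Let $A=3I$ and $\D=\{0,1,2\}^3$, so that $T$ is a cube. A proper subcube meets $\partial T$ in at most three faces with a common vertex. All sets $C_Y$ are connected or empty, and $N=0$. In the horned tile of \cite[\S8.2]{CT}, on the other hand, a piece lying in the gap between two horns meets $\partial T$ in two components. The rest of its boundary is an annulus. Whether the gap is really open depends on whether the core of this annulus contracts inside the piece, which depends on the gaps of the next level, and so on. Theorem~\ref{thm:char} says that this regress can be cut off after $N$ steps.

\subsection{Outline of the paper}

In Section~\ref{sec:cells} we compute the components of the sets $\cell S$ and the cohomology of their unions. In Section~\ref{sec:sphere} we show that the walls of a finitely faced tile with spherical boundary form a polyhedron, construct a tame model, and give a test for spherical boundary. Section~\ref{sec:ball} contains the characterization theorem. The algorithms are completed in Section~\ref{sec:alg}.

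\section{Cells, types, and nerves}\label{sec:cells}

In this section we set up the combinatorics of the tiling. Homology and \v Cech cohomology $\cH^*$ have coefficients in the field with two elements. Throughout, $U=\Int T$ and $V=\R^3\setminus T$.

\subsection{Tiles and subdivision}

A \emph{tile of level $k\ge0$} is a set $A^{-k}(T+z)$ with $z\in\Z^3$. The tiles of one level form a locally finite cover of $\R^3$ with disjoint interiors, and each is the closure of its interior \cite{LW}. Hence, if $K$ is a union of tiles of one level, $\Int K$ consists of the points that lie in no other tile of this level. Each tile is the union of $|\D|$ tiles of the next level, its \emph{children}. The diameters tend to $0$ as $k\to\infty$. A \emph{subtile} is a tile contained in $T$.

Two tiles of the same level are \emph{neighbors} if they meet. Let $B_r(t)$ be the interior of the union of all tiles that can be reached from $t$ in at most $r\ge1$ steps from neighbor to neighbor. Then $t\subset B_r(t)$, and $B_r(t')\subset B_r(t)$ for each child $t'$ of $t$.

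Let $\K=\{S\mid\cell S\neq\emptyset\}$ and $\D_k=\D+A\D+\dots+A^{k-1}\D$. For $S\in\K$ let $P^k(S)$ consist of those members of $\K$ that arise by choosing one element of $A^ks+\D_k$ for each $s\in S$, and put $P=P^1$. Then
\[
\cell S=\bigcup_{R\in P^k(S)}A^{-k}\cell R .
\]
The family $\K$ is finite up to translation and can be computed; see \cite{ST} and \cite[\S3]{CT}. For $S\subset\tilde S$ there is an obvious restriction map $P^k(\tilde S)\to P^k(S)$, written $R\mapsto R|S$.

\subsection{Cells}

\begin{definition}[Cell]
A \emph{cell of level $k$} is a pair $(S,\sigma)$, where $S\in\K$ and $\sigma$ is a component of $A^{-k}\cell S$. We write $(\tilde S,\tilde\sigma)\le(S,\sigma)$ if $\tilde S\supset S$ and $\tilde\sigma\subset\sigma$. The \emph{parent} of a cell of level $k+1$ is the cell of level $k$ that contains it and is defined by the parents of its tiles.
\end{definition}

We usually write $\sigma$ for $(S,\sigma)$. Among the cells of a given level that contain a given point there is a smallest one. The next lemma is a variant of Hata's connectedness criterion \cite{Ha}.

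\begin{lemma}\label{lem:cells}
If $T$ is finitely faced, then its cells are locally connected continua, and the cells, their order and their parents can be computed.
\end{lemma}

\begin{proof}
A cell is a finite union of arbitrarily small continua, namely of cells of high level. So it is locally connected.

Join $R,R'\in P^k(S)$ by an edge if $R\cup R'\in\K$, and let $c_k(S)$ be the set of components of this graph. These components divide $\cell S$ into nonempty open and closed subsets. As the pieces shrink, $c_k(S)=\pi_0\cell S$ for all large $k$. We must recognize such a $k$.

The set $c_{k+1}(S)$ arises from the disjoint union of the $c_k(S')$, $S'\in P(S)$, by identifying the two restrictions of each element of $c_k(S'\cup S'')$, for $S',S''\in P(S)$. Indeed, if $R'\in P^k(S')$ is joined to $R''\in P^k(S'')$, then $R=R'\cup(R''|S''\setminus S')$ lies in $P^k(S'\cup S'')$, we have $R|S'=R'$, and $R|S''$ is equal or joined to $R''$. Conversely, the two restrictions of any $R\in P^k(S'\cup S'')$ are joined. This description is compatible with the natural maps $c_{k+1}\to c_k$. Hence, once the maps $c_{k+1}(S)\to c_k(S)$ are bijective for all $S$, they remain so for all larger $k$. The order and the parents are then given by the maps between the sets $c_k$.
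\end{proof}

This computation halts exactly if $T$ is finitely faced, so the hypothesis is verified along the way.

\subsection{Types}\label{sec:types}

Let $\N=\{s\neq0\mid\{0,s\}\in\K\}$. For $Y\subset\N$ and $d\in\D$ put
\[
C_Y=T\cap[Y],\qquad Y_d=\{s\in\N\mid d+s\in AY+\D\}.
\]
Then $C_\N=\partial T$. The map $x\mapsto Ax-d$ carries the child $t=A^{-1}(T+d)$ onto $T$, and it carries $t\cap C_Y$ onto $C_{Y_d}$.

\begin{definition}[Type]
The \emph{type} of a subtile $t=A^{-k}(T+z)$ is the set $Y$ of all $s\in\N$ with $A^{-k}(T+z+s)\not\subset T$. The set of all types is denoted by $\Y$.
\end{definition}

If $t$ has type $Y$, then the pair $(t,t\cap\partial T)$ is an affine copy of $(T,C_Y)$, and the children of $t$ have the types $Y_d$. So $\Y$ is the smallest family that contains $\N$ and is closed under the maps $Y\mapsto Y_d$. By Lemma~\ref{lem:cells} the number $N$ in \eqref{eq:N} can be computed for finitely faced tiles.

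\subsection{Nerves}

An \emph{ideal} is a finite set $\Q$ of cells of one level that is closed downwards. We write $|\Q|$ for its order complex. Its \emph{subdivision} $\Q'$ consists of the cells whose parents lie in $\Q$. This is an ideal with the same union.

\begin{lemma}\label{lem:nerve}
For finitely faced $T$ it is decidable whether all cells are acyclic. If they are, the cohomology of the union of any ideal can be computed. So can the spaces $H_0(\Int K)$, for finite unions $K$ of tiles of one level, and the maps between them that are induced by inclusions.
\end{lemma}

\begin{proof}
Let $\Q$ be an ideal with union $X$. Let $E\subset X\times|\Q|$ be the union of the sets $\sigma_0\times\Delta$, where $\Delta$ is the simplex of a chain $\sigma_0<\dots<\sigma_j$. The fibers of $E\to X$ are cones, and the fibers of $E\to|\Q|$ are cells. The Vietoris--Begle theorem yields a map $\theta\colon H^*(|\Q|)\to\cH^*(X)$, natural for inclusions and subdivisions, which is an isomorphism if all cells are acyclic.

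Every class $u\in\cH^*(X)$ lies in the image of $\theta$ after sufficiently many subdivisions. To see this, extend $u$ to a neighborhood $O$ of $X$. Choose a point in each cell and extend linearly to $f\colon|\Q|\to\R^3$. If the cells are small, then the two maps $E\to X$ and $E\to|\Q|\to\R^3$ are homotopic in $O$. So $u=\theta(f^*u)$.

For a cell $\sigma$ let $\Q_\sigma=\{\tau\mid\tau\le\sigma\}$. Consider the decidable condition that $|\Q_\sigma'|$ is acyclic for every cell $\sigma$ of level $0$. It holds if all cells are acyclic. Conversely, suppose it holds. By the homological form of Quillen's fiber lemma \cite{Qu}, the parent map $|\Q'|\to|\Q|$ is a cohomology isomorphism for every ideal. Thus all iterated subdivisions of the cone $|\Q_\sigma|$ are acyclic, and so is $\sigma$ by the previous paragraph.

Finally, Poincar\'e duality gives $H_0(\Int K)\cong\cH^3(K,K\setminus\Int K)$, naturally with respect to inclusions of open sets. Both members of this pair are unions of ideals, one contained in the other. So the last assertion follows from the naturality of $\theta$.
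\end{proof}

\section{Self-affine tiles whose boundaries are spheres}\label{sec:sphere}

In this section we show that a spherical boundary forces the tiles to meet like polyhedra, even if the tiles themselves are wild.

\subsection{Topological preliminaries}

A \emph{crumpled cube} is the closure of a complementary domain of a topological 2-sphere in $\Sp^3$. An open set $O$ is \emph{ULC} if for each $\varepsilon>0$ any two sufficiently close points of $O$ are joined by a path in $O$ of diameter less than $\varepsilon$. It is \emph{1-ULC} if for each $\varepsilon>0$ every sufficiently small loop in $O$ contracts in a subset of $O$ of diameter less than $\varepsilon$. We use the following classical results; see \cite{BC} for a survey.

\begin{proposition}\label{prop:classical}
\begin{itemize}
\item[(i)] \textup{(Wilder \cite{Wi})} A compact set $\Sigma\subset\Sp^3$ is a 2-sphere if and only if $\cH^1(\Sigma)=0$ and $\Sp^3\setminus\Sigma$ has two components, both of which are ULC and have boundary $\Sigma$.
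\item[(ii)] A crumpled cube is an absolute retract.
\item[(iii)] \textup{(Hosay, Lininger \cite{Li,Da})} Attaching a 3-ball to a crumpled cube by a homeomorphism of their boundaries yields $\Sp^3$.
\item[(iv)] \textup{(Bing \cite{Bi})} A crumpled cube whose interior is 1-ULC is a ball.
\end{itemize}
\end{proposition}

We also use the loop theorem \cite{He1} and the basic facts of 3-dimensional PL topology \cite{Mo}: a triangulation of a 3-manifold is combinatorial and unique up to PL homeomorphism, and a PL 2-sphere in $\Sp^3$ bounds a PL ball on each side.

\subsection{How the tiles meet}

In this subsection $\partial T\cong\Sp^2$, so that all tiles are crumpled cubes. The letters $t,t',t''$ denote distinct tiles of level $0$. Let $\Gamma$ be the set of points that lie in at least three such tiles.

\begin{lemma}\label{lem:twosided}
If $t'$ contains a neighborhood of $x$ in $\partial t$, then $x\notin\Gamma$. Consequently $\Gamma\cap\partial t$ is nowhere dense in $\partial t$.
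\end{lemma}

\begin{proof}
An open disk around $x$ in $\partial t$ lies in $\partial t'$, and it is open there by invariance of domain. So there is a round ball $B$ about $x$ with $B\cap\partial t=B\cap\partial t'$. As the exterior of $t$ is ULC, there is a smaller ball $B'$ about $x$ such that $B'\setminus t$ lies in one component of $B\setminus t$. This component misses $\partial t'$ and meets $\Int t'$. Hence $B'\subset t\cup t'$, and no third tile contains $x$.

The sphere $\partial t$ is covered by finitely many closed sets $t\cap t'$. Every nonempty open subset of $\partial t$ therefore contains an interior point of one of them, and this point is not in $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
If $|S|\ge2$ and $s\in S$, then $\partial(T+s)\setminus\cell S$ is nonempty and connected. In particular, all cells are acyclic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:twosided} the set $\Gamma$ has dimension at most $1$, so $\R^3\setminus\Gamma$ is connected. Hence the set $\N_0=\{s\in\N\mid\cell{\{0,s\}}\not\subset\Gamma\}$ generates $\Z^3$.

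We claim that two tiles $T$ and $T+v$ do not separate $\R^3$. Suppose that their union has a bounded complementary component $G$. A tile $T+z$ whose interior meets $G$ lies in $\overline G$, because this interior is connected. Now $\overline G\subset\operatorname{conv}(T)+[0,v]$, where $[0,v]$ is the segment, and comparing support functions gives $z\in[0,v]$. Fix such a $z$. For $s\in\N_0$ choose a point $x\notin\Gamma$ in $(T+z)\cap(T+z+s)$. If $x\in G$, then the interior of $T+z+s$ meets $G$. Otherwise $x\in T\cup(T+v)$, and so $z+s\in\{0,v\}$. In both cases $z+s\in[0,v]$. Thus $\N_0\subset\R v$, a contradiction.

By the claim and Alexander duality, $\cH^2(t\cup t')=0$. The Mayer--Vietoris sequence gives $\cH^1(t\cap t')=0$, so $\partial t\setminus t'$ is connected. The sets $\partial t\setminus t'$ and $\partial t\setminus t''$ meet, for otherwise $\Int t$ would be a bounded component of $\R^3\setminus(t'\cup t'')$. So $\partial(T+s)\setminus\cell S$ is a union of connected sets that meet pairwise. The last assertion follows by duality in the 2-sphere.
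\end{proof}

\begin{proposition}\label{prop:poly}
Let $T$ be finitely faced with $\partial T\cong\Sp^2$. The union of the boundaries of the tiles of level $0$ has a triangulation in which each $\cell S$ with $|S|\ge2$ is a subcomplex. If $|S|\ge2$ and $Y\cap S=\emptyset$, then $\cell S\setminus[Y]$ has finitely many components, and they are contractible.
\end{proposition}

\begin{proof}
The set $\Gamma_t=\Gamma\cap\partial t$ is a finite union of sets $\cell S$. It is locally connected by Lemma~\ref{lem:cells}. Its cohomology has finite dimension by Lemma~\ref{lem:acyclic} and the Mayer--Vietoris sequence. So $\partial t\setminus\Gamma_t$ has finitely many components, which we call \emph{faces}. Each face lies in a single tile $t'$ and is also a face of $t'$.

By Lemma~\ref{lem:twosided} each $x\in\Gamma_t$ lies in the closures of two different faces $G,G'$. A locally connected compact set that separates two points of the 2-sphere contains a simple closed curve that separates them \cite[\S61]{Ku}. A curve in $\Gamma_t$ that separates $G$ from $G'$ contains $\overline G\cap\overline{G'}$. Hence $\Gamma_t$ is a union of finitely many simple closed curves. Moreover, it contains only finitely many simple closed curves: as $\Gamma_t$ is nowhere dense, such a curve is determined by the set of faces on one side of it.

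It follows that $\Gamma_t$ is a finite graph. Indeed, let $H\subset\Gamma_t$ be a finite graph and $J\subset\Gamma_t$ a simple closed curve. All but finitely many of the arcs of $J\setminus H$ have both ends in one component of $H$, and distinct arcs of this kind yield distinct simple closed curves. So there are only finitely many arcs, and $H\cup J$ is a finite graph.

Each $\cell S$ with $|S|\ge3$ is a finite union of subcontinua of such a graph. So $\Gamma$ is a locally finite graph which can be triangulated with all these sets as subcomplexes. By the Schoenflies theorem its PL structure extends over the closure of each face. As $t\cap t'$ is a union of closed faces and of sets $\cell S$ with $|S|=3$, the first assertion follows.

The set $Z=\cell S\setminus[Y]$ is the complement of a subcomplex in a finite complex, so it has finitely many components. It lies in a sphere $\partial(T+s)$. By Lemma~\ref{lem:acyclic} each simple closed curve in $Z$ bounds a disk in $\cell S$. The interior of this disk misses $\Gamma$ by Lemma~\ref{lem:twosided}, and so it misses $[Y]$. Thus the components of $Z$ are simply connected polyhedra that are proper subsets of a 2-sphere. Hence they are contractible.
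\end{proof}

\subsection{The tame model}

Let $T$ be finitely faced with $\partial T\cong\Sp^2$, and recall that $W_n$ is the union of the boundaries of the subtiles of level $n$. By Proposition~\ref{prop:poly}, applied at level $n$, this is a compact polyhedron. The sets $C_Y$ and the boundaries of all subtiles of level at most $n$ are subpolyhedra.

\begin{definition}[Tame model]
The \emph{tame model} $\hat T_n$ is obtained from $W_n$ by attaching a cone to the boundary of each subtile of level $n$. For a subtile $t$ of level at most $n$, we write $\hat t$ for the union of the cones that belong to subtiles inside $t$.
\end{definition}

\begin{proposition}\label{prop:model}
Each $\hat t$ is a PL ball with boundary $\partial t$. There is a map $\varphi\colon T\to\hat T_n$ that is the identity on $W_n$ and sends the interior of each subtile $t$ of level $n$ into the interior of $\hat t$.
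\end{proposition}

\begin{proof}
In $\Sp^3=\R^3\cup\{\infty\}$ replace the subtiles of level $n$ one after another, and finally $\Sp^3\setminus U$, by the cones over their boundaries. At each step a ball is attached to the crumpled cube complementary to the piece being replaced. By Proposition~\ref{prop:classical}(iii) the space remains $\Sp^3$. At the end it is triangulated, and each $\partial t$ is a subcomplex. So $\hat t$ is a PL ball.

To get $\varphi$, identify a cone $\hat t$ with the unit ball and extend the identity of $\partial t$ to $t$ by Tietze's theorem. Then multiply by $\max\{0,1-\operatorname{dist}(x,\partial t)\}$.
\end{proof}

\subsection{Sphere checking}

\begin{proposition}\label{prop:sphere}
For finitely faced $T$ it is decidable whether $\partial T\cong\Sp^2$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:cells} and~\ref{lem:nerve} we can check that $T$ is connected, that all cells are acyclic, that $U$ is connected, and that $\cH^1(\partial T)=0$. These conditions are necessary, by Lemma~\ref{lem:acyclic}. Assume that they hold. Then $V$ is connected by duality, and $\partial U=\partial V=\partial T$. By Proposition~\ref{prop:classical}(i) it remains to decide whether $U$ and $V$ are ULC.

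By compactness, $U$ is ULC if and only if for each sequence $T=t_0\supset t_1\supset\cdots$ of successive children and each $k$ the map
\[
H_0(U\cap B_1(t_l))\to H_0(U\cap B_1(t_k))
\]
has rank at most $1$ for large $l$. If $t$ has type $Y$, then $U\cap B_1(t)$ is an affine copy of $O_Y=\Int[\{0\}\cup(\N\setminus Y)]$. Consider the finite graph whose nodes are the pairs $(Y,L)$, where $Y\in\Y$ and $L\subset H_0(O_Y)$ is a subspace of dimension $2$. Draw an edge from $(Y,L)$ to $(Y_d,L')$ if the inclusion belonging to the digit $d$ maps $L'$ onto $L$. Then $U$ fails to be ULC if and only if this graph has arbitrarily long directed walks, that is, a directed cycle. The graph can be computed by Lemma~\ref{lem:nerve}. For $V$ we use $\Int[Y]$ in place of $O_Y$.
\end{proof}

\section{Self-affine tiles that are homeomorphic to a ball}\label{sec:ball}

In this section we prove the characterization theorem. We call a map \emph{$\pi_1$-injective} if it is injective on fundamental groups for every base point.

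\subsection{Compressing disks}

In this subsection $B$ is a PL 3-ball, $C\subset\partial B$ is a compact subpolyhedron, and $M$ is an open subset of $B$ with $M\cap\partial B=\partial B\setminus C$. Thus $M$ is a 3-manifold with boundary $F=\partial B\setminus C$. The first lemma is the key to the whole argument.

\begin{lemma}\label{lem:inject}
Suppose that $B$ is the union of finitely many PL balls $\beta$ with disjoint interiors, and that $X=\bigcup_\beta\partial\beta\setminus C$ is contained in $M$. If each inclusion $\partial\beta\setminus C\to M\cap\beta$ is $\pi_1$-injective, then so is $X\to M$.
\end{lemma}

\begin{proof}
We first show that $\partial\beta\setminus C\to X$ is $\pi_1$-injective. This is clear if $C=\emptyset$. Otherwise embed $B$ in $\Sp^3$ as a PL ball, and let $C'$ be the cone over $C$ in the complementary ball. Then $C'$ is connected and $C'\cap B=C$. The 3-manifold $\Sp^3\setminus(\Int\beta\cup C')$ contains $X$ and has boundary $\partial\beta\setminus C$. If the assertion fails, the loop theorem gives a properly embedded disk $\Delta$ in this manifold whose boundary is essential in $\partial\beta\setminus C$. Both disks of $\partial\beta$ bounded by $\partial\Delta$ then meet $C$. So $\Delta$ separates two points of $C'$ in the ball $\Sp^3\setminus\Int\beta$. This contradicts the connectedness of $C'$.

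Now $M$ is obtained from $X$ by attaching the sets $M\cap\beta$ along the sets $\partial\beta\setminus C$. This is a graph of spaces in which all edge groups inject on both sides. Hence its vertex groups inject.
\end{proof}

\begin{lemma}\label{lem:disks}
There are finitely many disjoint properly embedded PL disks in $M$ that cut $B$ into balls satisfying the hypothesis of Lemma~\ref{lem:inject}. For each component $F_0$ of $F$, the kernel of $\pi_1(F_0)\to\pi_1(M)$ is normally generated by the boundaries of those disks that meet $F_0$, and the image is a free group.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint properly embedded disks $\Delta_i$ whose boundaries are essential and pairwise non-isotopic in $F$. It is finite because $F$ is a planar surface of finite type. Let $\beta$ be one of the resulting balls. Suppose that $\partial\beta\setminus C$ is not $\pi_1$-injective in $M\cap\beta$. The loop theorem gives a properly embedded disk in $M\cap\beta$ whose boundary $c$ is essential in $\partial\beta\setminus C$. We may move $c$ off the $\Delta_i$. By maximality, $c$ bounds a disk in $F$ or cobounds an annulus in $F$ with some $\partial\Delta_i$. No $\partial\Delta_j$ lies in the interior of this disk or annulus, which therefore lies in $\partial\beta$. In both cases $c$ bounds a disk in $\partial\beta\setminus C$, a contradiction.

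By Lemma~\ref{lem:inject} the set $F\cup\bigcup\Delta_i$ is $\pi_1$-injective in $M$. This identifies the kernel. Each $\partial\Delta_i$ separates its component of $F$. So the image is a free product of fundamental groups of planar surfaces, and hence it is free.
\end{proof}

\subsection{Stabilization}

For the rest of this section $T$ is finitely faced and $\partial T\cong\Sp^2$. For $Y\in\Y$ put
\[
F_Y=\partial T\setminus C_Y,\qquad W_n(Y)=W_n\setminus C_Y .
\]
Then $F_Y=W_0(Y)\subset W_1(Y)\subset\cdots\subset T\setminus C_Y$. Let $L_n(Y)$ be the set of loops in $F_Y$ that are null-homotopic in $W_n(Y)$. These sets increase with $n$.

We thicken $W_n(Y)$ to a 3-manifold. For each subtile $t$ of level $n$, remove from the cone $\hat t$ its vertex and the cone over $C_Y\cap\partial t$. What remains of $\hat T_n$ is an open subset $M_n(Y)$ with $M_n(Y)\cap\partial T=F_Y$. It deformation retracts radially onto $W_n(Y)$.

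\begin{proposition}\label{prop:stable}
A loop in $F_Y$ is null-homotopic in $T\setminus C_Y$ if and only if it belongs to $L_N(Y)$.
\end{proposition}

\begin{proof}
We first show that the sets $L_{n+1}(Y)$ are determined by the sets $L_n(Y_d)$, by a rule that does not depend on $n$. For $t=A^{-1}(T+d)$ the set $M_{n+1}(Y)\cap\hat t$ is a copy of $M_n(Y_d)$, with boundary $\partial t\setminus C_Y\cong F_{Y_d}$. Cut each of these balls $\hat t$ along the disks provided by Lemma~\ref{lem:disks}. This divides $\hat T_{n+1}$ into balls to which Lemma~\ref{lem:inject} applies, with $M=M_{n+1}(Y)$ and $C=C_Y$. The set $X$ is $W_1(Y)$ with these disks attached, and their boundaries normally generate the sets $L_n(Y_d)$. As $X\to M$ is $\pi_1$-injective, we obtain
\begin{equation}\label{eq:rule}
L_{n+1}(Y)=\{\text{loops in $F_Y$ that lie in the normal closure of the $L_n(Y_d)$, $d\in\D$, in $W_1(Y)$}\}.
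\end{equation}
In particular, if $L_{n+1}(Y)=L_n(Y)$ for all $Y\in\Y$, then $L_m(Y)=L_n(Y)$ for all $m\ge n$ and all $Y\in\Y$.

By Lemma~\ref{lem:disks}, the fundamental group of each component of each $F_Y$ has free image in that of $W_n(Y)$. Let $\rho_n$ be the sum of the ranks of all these images. By Alexander duality in $\partial T$ we have $\rho_0=N$. Free groups of finite rank are Hopfian. Hence $\rho_{n+1}<\rho_n$ whenever $L_{n+1}(Y)\ne L_n(Y)$ for some $Y$. It follows that $L_m(Y)=L_N(Y)$ for all $m\ge N$.

Finally, let $f$ be a singular disk in $T\setminus C_Y$ whose boundary lies in $F_Y$. Choose $n\ge N$ so large that no subtile of level $n$ meets both $C_Y$ and the image of $f$. Then $\varphi\circ f$ lies in cones $\hat t$ from which only the vertex was removed. By general position we can make it miss these vertices. So the boundary of $f$ contracts in $M_n(Y)$ and belongs to $L_n(Y)=L_N(Y)$. The converse is clear.
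\end{proof}

\subsection{The characterization theorem}

\begin{theorem}\label{thm:char}
Let $T$ be a finitely faced self-affine $\Z^3$-tile with $\partial T\cong\Sp^2$, and define $N$ by \eqref{eq:N}. The following are equivalent.
\begin{itemize}
\item[(i)] $T$ is a ball.
\item[(ii)] For each $Y\in\Y$, every loop in $\partial T\setminus C_Y$ is null-homotopic in $W_N\setminus C_Y$.
\item[(iii)] For each $Y\in\Y$, the set $T\setminus C_Y$ is simply connected.
\item[(iv)] A homeomorphism of $\R^3$ carries every tile $T+z$ onto a polyhedral ball.
\end{itemize}
\end{theorem}

\begin{proof}
All spaces glued below are absolute neighborhood retracts, by Proposition~\ref{prop:classical}(ii), and they are glued along closed subspaces of the same kind. So van Kampen's theorem applies.

(i)$\Rightarrow$(ii). A ball minus a subset of its boundary is contractible. Now apply Proposition~\ref{prop:stable}.

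(ii)$\Rightarrow$(iii). The set $T\setminus C_Y$ is connected because $U$ is. Let $\gamma$ be a loop in it. Choose $n$ so that the subtiles of level $n$ that meet $\gamma$ miss $C_Y$. These subtiles are contractible and have simply connected boundaries. So $\gamma$ is homotopic in their union to a loop $\gamma'$ in $W_n(Y)$. The contractible space $\hat T_n\setminus C_Y$ arises from $W_n(Y)$ by attaching the contractible sets $\hat t\setminus C_Y$ along the sets $\partial t\setminus C_Y$. Hence $\gamma'$ is a product of conjugates of loops in the sets $\partial t\setminus C_Y$. Each pair $(t,t\cap C_Y)$ is a copy of $(T,C_{Y^*})$ for some $Y^*\in\Y$. By (ii) these loops contract in $t\setminus C_Y$. So $\gamma$ contracts in $T\setminus C_Y$.

(iii)$\Rightarrow$(i). Let $x\in\partial T$ and $n\ge0$. Let $K$ be the union of the subtiles $t$ of level $n$ that contain $x$, and let $\hat K\subset\hat T_n$ be the union of the corresponding cones. Both $K\setminus\partial T$ and $\hat K\setminus\partial T$ arise from $\bigcup\partial t\setminus\partial T$ by attaching simply connected spaces along the sets $\partial t\setminus\partial T$. For the first space this is (iii). Therefore
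\[
\varphi\colon K\setminus\partial T\to\hat K\setminus\partial T
\]
induces isomorphisms of fundamental groups. Since $\hat T_n$ is a ball with boundary $\partial T$, the point $x$ has a neighborhood $H\subset\hat K$ in $\hat T_n$ such that $H\setminus\partial T$ is simply connected. The set $\varphi^{-1}(H)$ is a neighborhood of $x$ in $T$, and every loop in $\varphi^{-1}(H)\cap U$ contracts in $K\cap U$. The diameter of $K$ tends to $0$ as $n\to\infty$. By compactness $U$ is 1-ULC, and $T$ is a ball by Proposition~\ref{prop:classical}(iv).

(i)$\Rightarrow$(iv). Each tile is a cone over its boundary. So the triangulation of Proposition~\ref{prop:poly} extends to a triangulation of $\R^3$ in which all tiles of level $0$ are subcomplexes. This triangulation is PL homeomorphic to the standard one. The implication (iv)$\Rightarrow$(i) is trivial.
\end{proof}

If $N=0$, all components of the planar surfaces $F_Y$ are simply connected. This gives a criterion that involves no fundamental groups.

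\begin{corollary}
Let $T$ be finitely faced with $\partial T\cong\Sp^2$. If each subtile meets $\partial T$ in a connected or empty set, then $T$ is a tame ball.
\end{corollary}

\section{The recognition algorithms}\label{sec:alg}

In this section we show that condition (ii) of Theorem~\ref{thm:char} can be checked. We then turn to tiles that are not finitely faced.

\subsection{Components of punctured cells}

Let $T$ be finitely faced with $\partial T\cong\Sp^2$. For $S\in\K$ with $|S|\ge2$ and finite $Y\subset\Z^3\setminus S$ put $Z(S,Y)=\cell S\setminus[Y]$. We identify pairs $(S,Y)$ that differ by a translation, and we disregard those $y\in Y$ with $S\cup\{y\}\notin\K$. Finitely many pairs remain. With $Y'=AY+\D$ there are inclusions of two kinds,
\[
Z(\tilde S,Y)\subset Z(S,Y)\quad(S\subset\tilde S),\qquad\qquad A^{-1}Z(S',Y')\subset Z(S,Y)\quad(S'\in P(S)).
\]
A \emph{free cell} of $(S,Y)$ is a cell $(R,\sigma)$ of some level $k$ with $R\in P^k(S)$ and $\sigma\cap[Y]=\emptyset$. Freeness is decidable by Lemma~\ref{lem:cells}. Each point of $Z(S,Y)$ has a neighborhood in $Z(S,Y)$ that is covered by finitely many free cells containing it.

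\begin{lemma}\label{lem:pi0}
The finite sets $\pi_0Z(S,Y)$, and the maps between them induced by the inclusions of the first kind, can be computed.
\end{lemma}

\begin{proof}
A \emph{marking} consists of a finite set $\Pi(S,Y)$ for each pair, a map between these sets for each inclusion of either kind, and a \emph{mark} in $\Pi(S,Y)$ for each free cell of level $0$. We impose the following finitely many conditions.
\begin{itemize}
\item[(M1)] If $S\subset\tilde S$ and $\tilde S'\in P(\tilde S)$, then the maps $\Pi(\tilde S',Y')\to\Pi(S,Y)$ through $\Pi(\tilde S,Y)$ and through $\Pi(\tilde S'|S,Y')$ agree.
\item[(M2)] If $S',S''\in P(S)$ and $S'\cup S''\in\K$, then the maps $\Pi(S'\cup S'',Y')\to\Pi(S,Y)$ through $\Pi(S',Y')$ and through $\Pi(S'',Y')$ agree.
\item[(M3)] If an inclusion sends one marked cell into another, then its map sends the mark of the first to the mark of the second.
\end{itemize}
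The sets $\pi_0Z(S,Y)$ form a marking. They are finite by Proposition~\ref{prop:poly}.

Every marking defines locally constant functions $\lambda\colon Z(S,Y)\to\Pi(S,Y)$, as follows. Call $x$ \emph{$k$-deep} if all tiles of level $k$ that contain $x$ miss $[Y]$. We define $\lambda_k(x)$ for $k$-deep $x\in\cell S$, and we show by induction that $\lambda_k$ commutes with the maps of the first kind. Let $\lambda_0(x)$ be the mark of the component of $\cell S$ that contains $x$. It commutes with these maps by (M3). If $x$ is $(k+1)$-deep, then $Ax$ is $k$-deep for $Y'$. Choose $S'\in P(S)$ with $Ax\in\cell{S'}$, and let $\lambda_{k+1}(x)$ be the image of $\lambda_k(Ax)\in\Pi(S',Y')$. By (M2) and the induction hypothesis this does not depend on $S'$. The commutation follows from (M1).

By (M3), if $x$ lies in a free cell of level $j\le k$, then $\lambda_k(x)$ is obtained from the mark of this cell (rescaled to level $0$) by applying $j$ maps of the second kind. Hence the $\lambda_k$ fit together to a function $\lambda$ which has a constant, computable value on each free cell. In particular $\lambda$ is locally constant.

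Now search for a marking together with, for each pair $(S,Y)$ and each $p\in\Pi(S,Y)$, a chosen free cell on which $\lambda=p$. We require that each free cell of level $0$, and each chosen cell of each pair $(S',Y')$ with $S'\in P(S)$, is joined to a chosen cell of $(S,Y)$ by a finite chain of intersecting free cells of $(S,Y)$. The chains are part of the data searched for. The marking by components admits such data, because the components are path connected. So the search terminates.

Given such data, induction on the level shows that every free cell lies in the same component as a chosen cell. Since $\lambda$ distinguishes the chosen cells, it induces a bijection $\pi_0Z(S,Y)\to\Pi(S,Y)$. These bijections commute with the maps of the first kind.
\end{proof}

\subsection{Ball checking}

\begin{theorem}\label{thm:main}
There is an algorithm that decides, for a given finitely faced self-affine $\Z^3$-tile $T$, which of the following holds.
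\begin{itemize}
\item[(a)] $\partial T$ is not a 2-sphere.
\item[(b)] $\partial T$ is a 2-sphere, but $T$ is not a ball.
\item[(c)] $T$ is a tamely embedded ball.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sphere} we can decide (a). Assume that $\partial T\cong\Sp^2$, and compute $\Y$ and $N$. By Theorem~\ref{thm:char}, either (b) or (c) holds, and it remains to check condition (ii) of that theorem for each $Y\in\Y$. If $N=0$ it holds, so let $N\ge1$.

Put $Y^{(N)}=A^NY+\D_N$. The polyhedron $W_N(Y)$ is covered by the sets $A^{-N}Z(S,Y^{(N)})$ with $|S|\ge2$, $S\cap\D_N\neq\emptyset$ and $S\cap Y^{(N)}=\emptyset$. Those with $S\not\subset\D_N$ cover $F_Y$. Order the components of these sets in the same way as cells. They are contractible closed subpolyhedra by Proposition~\ref{prop:poly}, and each point lies in a smallest one. By the nerve theorem \cite{Bj}, the pair $(W_N(Y),F_Y)$ is homotopy equivalent to the corresponding pair of finite order complexes. This pair can be computed by Lemma~\ref{lem:pi0}.

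We thus obtain a finite presentation of the fundamental group of each component of $W_N(Y)$. We also obtain finitely many words that represent generators of the fundamental groups of the components of $F_Y$. We must decide whether these words are trivial. Now $W_N(Y)$ is homotopy equivalent to $M_N(Y)$, the complement of a subpolyhedron in a PL ball, and hence to a compact 3-manifold in $\Sp^3$. So the groups are residually finite \cite{He2}. The word problem is uniformly solvable in finitely presented residually finite groups: one enumerates the consequences of the relations and the homomorphisms to finite groups in parallel.
\end{proof}

\subsection{Tiles that are not finitely faced}

\begin{theorem}\label{thm:semi}
There is an algorithm that takes an arbitrary self-affine $\Z^3$-tile $T$ as input and halts if and only if $T$ is a ball.
\end{theorem}

\begin{proof}
The \emph{$r$-pattern} of a tile $t$ records which of the tiles forming $B_r(t)$ are subtiles. It determines $U\cap B_r(t)$ and $V\cap B_r(t)$ up to the affine map from $t$ to $T$. It also determines the $r$-patterns of the children of $t$. So the finite set of $r$-patterns that occur can be computed. One can verify in finite time that a compact rational polyhedron lies in $U\cap B_r(t)$ or in $V\cap B_r(t)$, if it does, because tiles can be approximated effectively in the Hausdorff metric. Find a rational point of $U$, and let $p_t$ be the corresponding point of $t$.

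A \emph{link} is a pair consisting of a tile and one of its children, or of two neighbors that are both subtiles or both not subtiles. A \emph{certificate} consists of integers $r$ and $r'\ge r+2$ and of the following rational PL data.
\begin{itemize}
\item[(1)] For each link $\{t,t'\}$, a path from $p_t$ to $p_{t'}$ in $B_r(t)\setminus\partial T$. Here $t$ is the member of lower level, or the lexicographically first one if the levels agree. The path depends only on the $r$-pattern of $t$ and the relative position of $t'$.
\item[(2)] For each closed chain of at most four links between subtiles, a contraction of the resulting loop in $U\cap B_{r'}(t)$. Here $t$ is a member of lowest level. The contraction depends only on the $r'$-pattern of $t$ and the relative position of the chain.
\end{itemize}
These are finite data that can be verified, and the algorithm searches for them.

Suppose that $T$ is a ball. Then $U$ and $V$ are connected and ULC, and $U$ is simply connected and 1-ULC. Choose one tile for each 1-pattern. There is an $l$ such that, for each of these finitely many tiles $t$, all links that start $l$ levels below $t$ and inside $t$ are realized by paths in $B_1(t)\setminus\partial T$. The same then holds for every tile. Only finitely many tiles of level less than $l$ lie near $T$, and far from $T$ straight segments will do. So (1) can be achieved for large $r$. With $r$ and the paths fixed, the same argument gives (2) for large $r'$.

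Suppose conversely that a certificate exists. A point $y\notin\partial T$ is joined by a short segment in $\R^3\setminus\partial T$ to $p_t$, where $t\ni y$ has high level. It is then joined by paths of (1) to $p_{t'}$ for each ancestor $t'$ of $t$. If $y$ is close to $x\in\partial T$, then the ancestor of level $k$ contains $x$. Any two tiles of level $k$ that contain $x$ and lie on the same side of $\partial T$ form a link. Hence $U$ and $V$ are ULC. Passing to level $0$ shows that both are connected, since a Cayley graph of $\Z^3$ has no cut vertex.

A loop in $U$ is homotopic in $U$, by a small homotopy, to the loop of a closed chain of neighbors of high level. By (2) this chain may be replaced by the chain of its parents, and so on. At level $0$ the chain is constant, so $U$ is simply connected. If the loop is close to $x\in\partial T$, we stop at level $k$, where all members of the chain contain $x$, and we contract it by triangles. All these homotopies stay in sets $B_{r'}(t)$ with $t$ of level at least $k$ and close to $x$. So $U$ is 1-ULC.

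A double cover of $T$ has a section over $U$, and this section extends to $T$ because $U$ is dense and ULC. Thus $\cH^1(T)=0$, and $H_1(V)=0$ by duality. Together with $H_1(U)=0$ this gives $\cH^1(\partial T)=0$. By Proposition~\ref{prop:classical}(i) and (iv), $T$ is a ball.
\end{proof}

Running the algorithms of Theorems~\ref{thm:main} and~\ref{thm:semi} in parallel gives a procedure that never errs, accepts every self-affine ball, and rejects every finitely faced tile that is not a ball. Our method stops there for two reasons. If some $C_Y$ has infinitely many components, then the rank $\rho_0$ is infinite. If $\partial T$ has positive genus, then the boundary of a subtile may compress from the outside, and Lemma~\ref{lem:inject} has no direct analog. We expect that neither obstacle is essential.

\begin{conjecture}\label{conj}
It is decidable whether a given self-affine $\Z^3$-tile is a 3-manifold with boundary.
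\end{conjecture}

\end{document}
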